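\documentclass[preprint,10pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FDR}{\mathrm{FDR}}

\begin{document}

\begin{frontmatter}

\title{A short proof of finite sample FDR control for dynamic adaptive multiple tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heesen and Janssen proved that the linear step up test keeps its false discovery rate
(FDR) below $\alpha$ when the number of true null hypotheses is estimated by a data
dependent mixture of generalized Storey estimators. We give a short, self-contained proof
of their theorem in its full generality. One uniform $p$-value is integrated over an
interval, and no martingale, binomial or multinomial law, or earlier FDR theorem is needed.
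The argument shows that the FDR is at most $\alpha$ times the expected weighted proportion
of true null hypotheses in the intervals used for estimation. It also yields the exact FDR
formula and the step down version, and it extends to more general weights and to
conservative $p$-values with convex distribution functions.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

When many hypotheses are tested at once, a common requirement is that the false discovery
rate (FDR), the expected share of wrong decisions among the rejections, stays below a level
$\alpha$. For $n$ independent $p$-values, of which $n_0$ are uniform and belong to true null
hypotheses, the step up test of \citet{BH1995} has FDR equal to $\alpha n_0/n$. Adaptive
tests recover the unused part of the level by estimating $n_0$. \citet{STS2004} count the
$p$-values above a fixed point for this purpose. More generally, one can count those in a
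bin $(a,b]$ and use the generalized Storey estimator
\begin{equation}\label{eq:storey}
 \hat n_0(a,b)=\frac{1+\#\{i: a<p_i\le b\}}{b-a}.
\end{equation}
The main theorem of \citet{HJ2016} allows a mixture of such estimators in which the weight
of each bin depends on the data to its right. The resulting dynamic adaptive test controls
the FDR for every $n$. Its variability was studied by \citet{DJ2018}. A different kind of
data driven tuning, by forward stopping times, is treated by \citet{MLJ2019} and
\citet{Gao2023}.

The original proof has four steps. It applies the Benjamini--Hochberg theorem conditionally
to rescaled $p$-values, identifies a conditional trinomial law for the counts of true
$p$-values, computes an inverse moment of that law, and ends with convexity. The first step
can be replaced by a reverse martingale argument \citep{HJ2015} or by setting one $p$-value
to zero, as in \citet{BKY2006}, \citet{Sarkar2008}, \citet{BR2009} and, for the truncated
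tests considered here, \citet{GR2026}. For one fixed bin, short proofs are given by
\citet{TR2019}, through an inverse binomial moment, and by \citet{GR2026}. The dynamic
theorem needs more, namely a bound for each bin conditionally on the data to its right.

The proof below does without the conditional law and without the inverse moment. The ``$1+$''
in (\ref{eq:storey}) is read as the $p$-value that was set to zero. Putting this $p$-value
into the bin does not affect the weight of the bin, and it turns the quantity to be bounded
into the proportion $Q_j$ of true null hypotheses in the $j$-th bin. For weights
$\hat\beta_j$ this gives
\[
 \FDR\le\alpha\,E\Big(\sum_j\hat\beta_jQ_j\Big)\le\alpha ,
\]
where the last inequality holds because a proportion is at most one.

The tools have precedents. Reinserting a left-out observation, so that a sum of ratios is at
most one, is a device used for knockoffs by \citet{BCS2020}. Closest to our argument are
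\citet{IWR2026}, who observe that the sum of the leave-one-out terms is easier to bound than
each single term, and who obtain elementary proofs for estimators built from fixed
non-decreasing scores. The convexity step is that of \citet{HJ2016}. Our contribution is the
identity in Lemma~\ref{lem:key}(c), which holds for arbitrary bins and data dependent
weights, and the proof of the dynamic theorem that results from it.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:identities} states the key lemma
and two exact formulas, and Section~\ref{sec:dynamic} states the main theorem. Step down
tests are the subject of Section~\ref{sec:sd}. The proofs, which use no cited result, are
collected in Section~\ref{sec:proofs}. Theorem numbers for \citet{HJ2016} refer to their
preprint of October 2014.

\section{Preliminaries}\label{sec:prelim}

We work in the {\bf Basic Independence (BI) Model} of \citet{HJ2016}. The random vector
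$(H_i,\xi_i)_{i\le n}$ takes values in $(\{0,1\}\times[0,1])^n$ and has an arbitrary law.
The variables $U_1,\ldots,U_n$ are i.i.d.\ uniform on $(0,1)$ and independent of it. The
$i$-th null hypothesis is true when $H_i=0$, and its $p$-value is
\[
 p_i=(1-H_i)U_i+H_i\xi_i .
\]
For $t\in[0,1]$ put
\[
 R(t)=\#\{i:p_i\le t\},\qquad V(t)=\#\{i:p_i\le t,\ H_i=0\}.
\]
Let $\F_\gamma=\sigma(R(t):t\ge\gamma)$ be the $\sigma$-algebra generated by the empirical
distribution function on $[\gamma,1]$. Estimators and weights are statistics, that is,
measurable functions of $p=(p_1,\ldots,p_n)\in[0,1]^n$. An $\F_\gamma$-measurable statistic
is a function of $(R(t))_{t\ge\gamma}$.

Fix $\alpha,\lambda\in(0,1)$ and an $\F_\lambda$-measurable estimator $\hat n_0>0$. The
critical values are
\begin{equation}\label{eq:crit}
 \hat\alpha_{r:n}=\frac{r\alpha}{\hat n_0}\wedge\lambda,\qquad r=0,\ldots,n .
\end{equation}
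The adaptive step up (SU) test rejects the hypotheses with $p_i\le T$, where
\begin{equation}\label{eq:su}
 R=\max\{r:R(\hat\alpha_{r:n})\ge r\},\qquad T=\hat\alpha_{R:n}.
\end{equation}
This is the usual definition, since for $r\ge1$ the $r$-th smallest $p$-value is at most $t$
exactly when $R(t)\ge r$. The number of rejections is $R$, and
$\FDR=E\big(V(T)/(R\vee1)\big)$.

For $\lambda\le a<b\le1$ the estimator (\ref{eq:storey}) is $\F_\lambda$-measurable. The
proportion of true null hypotheses in its bin is
\[
 Q(a,b)=\frac{V(b)-V(a)}{(R(b)-R(a))\vee1}\in[0,1].
\]

Finally, $p^{(i)}$ denotes $p$ with its $i$-th entry replaced by $0$, and
$X^{(i)}=X(p^{(i)})$ for a statistic $X$. For $X\ge0$ we write
\begin{equation}\label{eq:S}
 S(X)=E\Big(\sum_{i:H_i=0}X^{(i)}\Big)\in[0,\infty].
\end{equation}
The functional $S$ is monotone, additive and positively homogeneous.

\section{FDR identities for adaptive SU tests}\label{sec:identities}

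The following lemma expresses three expectations through $S$. They concern the rejection
interval $[0,T]$, the interval $[0,\lambda]$ and a bin $(a,b]$.

\begin{lemma}\label{lem:key}
The following identities hold in the BI Model.
\begin{itemize}
\item[(a)] The adaptive SU test has $\FDR=S\big(T/(R\vee1)\big)$.
\item[(b)] If $X\ge0$ is $\F_\lambda$-measurable, then
$E\big(XV(\lambda)\big)=\lambda S(X)$.
\item[(c)] If $\lambda\le a<b\le1$ and $W\ge0$ is $\F_b$-measurable, then
\[
 E\big(W\,Q(a,b)\big)=S\big(W/\hat n_0(a,b)\big).
\]
\end{itemize}
\end{lemma}

Part (a) is the classical leave-one-out identity, see \citet{FZ2006} and the exposition of
\citet{Wang2022}. Part (b) is Lemma~4 of \citet{HJ2016}. Both are proved again below, and
part (c) takes the place of the distributional calculations.

Theorems 1 and 2 of \citet{HJ2016} are quick consequences, the second in the sharper form of
an equation. Neither is needed for our proof of the main theorem.

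\begin{theorem}\label{thm:exact}
In the BI Model the adaptive SU test satisfies, with $\lambda/0=\infty$,
\begin{equation}\label{eq:exact}
 \FDR=\frac{\alpha}{\lambda}\,
 E\left(V(\lambda)\min\left\{\frac1{\hat n_0},\frac{\lambda}{\alpha R(\lambda)}\right\}\right).
\end{equation}
In particular, $\FDR\le\alpha$ whenever
\begin{equation}\label{eq:cond}
 E\big(V(\lambda)/\hat n_0\big)\le\lambda .
\end{equation}
\end{theorem}

In the 2014 preprint the factor $\lambda$ inside the minimum is missing from the statement.
The proof given there ends with (\ref{eq:exact}).

\begin{theorem}\label{thm:bin}
In the BI Model, for $\lambda\le a<b\le1$,
\[
 E\left(\frac{V(\lambda)}{\hat n_0(a,b)}\,\Big|\,\F_b\right)
 =\lambda\,E\big(Q(a,b)\,\big|\,\F_b\big)\le\lambda\quad\mbox{almost surely.}
\]
\end{theorem}

\section{Dynamic weights}\label{sec:dynamic}

We now state the main result. Apart from the additional bound (\ref{eq:sharp}), it is
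Theorem~7 of \citet{HJ2016}.

\begin{theorem}\label{thm:main}
Assume the BI Model and let $\gamma_1,\ldots,\gamma_k\in(\lambda,1]$. Let $\hat\beta_j\ge0$
be $\F_{\gamma_j}$-measurable weights with $\sum_{j=1}^k\hat\beta_j=1$. For each $j$ let
$\tilde n_j$ be either
\begin{itemize}
\item[(i)] a generalized Storey estimator $\hat n_0(\lambda_j,\gamma_j)$ with
$\lambda\le\lambda_j<\gamma_j$, or
\item[(ii)] any positive $\F_\lambda$-measurable estimator with
$E\big(V(\lambda)/\tilde n_j\,\big|\,\F_{\gamma_j}\big)\le\lambda$.
\end{itemize}
Then $\hat n_0=\sum_{j=1}^k\hat\beta_j\tilde n_j$ fulfills (\ref{eq:cond}), and the adaptive
SU test based on it has $\FDR\le\alpha$. If all $\tilde n_j$ are of type (i), then
\begin{equation}\label{eq:sharp}
 \FDR\le\alpha\,E\Big(\sum_{j=1}^k\hat\beta_j\,Q(\lambda_j,\gamma_j)\Big).
\end{equation}
\end{theorem}

By Theorem~\ref{thm:bin}, type (i) is a special case of type (ii). We list it separately
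because the proof handles it directly.

\begin{remark}
(a) Since $\F_1$ is trivial, the choice $\gamma_1=\ldots=\gamma_k=1$ with estimators of type
(ii) gives the result for fixed weights, Corollary~5 of \citet{HJ2016}.

(b) The proof of $\FDR\le\alpha$ for type (i) contains three inequalities. They come from the
truncation at $\lambda$, from the gap between the arithmetic and the harmonic mean of the
$\tilde n_j$, and from $Q\le1$. The last one is strict when a bin is empty or contains a
false null hypothesis.
\end{remark}

Because the law of the counts is never used, two assumptions can be weakened.

\begin{corollary}\label{cor:ext}
Theorem~\ref{thm:main} remains valid under either or both of the following changes.
\begin{itemize}
\item[(a)] For an estimator of type (i), the weight $\hat\beta_j$ is only required to be
$\F_\lambda$-measurable with $\hat\beta_j^{(i)}=\hat\beta_j$ whenever
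$p_i\in(\lambda_j,\gamma_j]$.
\item[(b)] The $U_i$ are independent, and independent of $(H_i,\xi_i)_{i\le n}$, with
possibly different convex distribution functions $G_i$ on $[0,1]$, where $G_i(0)=0$.
\end{itemize}
\end{corollary}

Under (a), the weight of a bin may depend on the counts in any subintervals of $(\lambda,1]$
that are disjoint from it, on its left as well as on its right. For one fixed bin,
conservative $p$-values as in (b) are already covered by \citet{TR2019}.

\section{Step down tests}\label{sec:sd}

The adaptive step down (SD) test with critical values (\ref{eq:crit}) rejects the hypotheses
with $p_i\le T_{SD}$, where
\[
 R_{SD}=\max\{r:R(\hat\alpha_{s:n})\ge s\mbox{ for all }s\le r\},\qquad
 T_{SD}=\hat\alpha_{R_{SD}:n}.
\]
A one-sided form of Lemma~\ref{lem:key}(a) gives Theorem~9 of \citet{HJ2016}.

\begin{theorem}\label{thm:sd}
In the BI Model the adaptive SD test satisfies
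\[
 E\left(\frac{V(T_{SD})}{R_{SD}\vee1}\right)
 \le\frac{\alpha}{\lambda}\,E\left(\frac{V(\lambda)}{\hat n_0}\right).
\]
The FDR bounds of Theorem~\ref{thm:main} hold for this test as well.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use two observations. First, replacing $p_i$ by $0$ leaves $R(t)$ unchanged for
$t\ge p_i$. Therefore
\begin{equation}\label{eq:inv}
 X^{(i)}=X\quad\mbox{if $X$ is $\F_\gamma$-measurable and $p_i\le\gamma$.}
\end{equation}
Second, $U_i$ is independent of $(H_i,p^{(i)})$, and $p_i=U_i$ when $H_i=0$. Let $Y_i\ge0$
and the end points of an interval $B_i\subset[0,1]$ be measurable functions of $p^{(i)}$,
and write $|B_i|$ for the length of $B_i$. Integrating over $U_i$ in the $i$-th term gives
\begin{equation}\label{eq:int}
 E\Big(\sum_{i:H_i=0}Y_i\,1\{p_i\in B_i\}\Big)=E\Big(\sum_{i:H_i=0}Y_i\,|B_i|\Big).
\end{equation}

\par\bigskip\noindent
{\sc Proof of Lemma \ref{lem:key}.}
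In each part we establish a pointwise identity. Summing it over the $i$ with $H_i=0$ and
applying (\ref{eq:int}) then gives the claim.

(a) Note that $R^{(i)}\ge1$. Suppose that $p_i\le T\vee T^{(i)}$. Then $p_i\le\lambda$, so
$p$ and $p^{(i)}$ have the same critical values by (\ref{eq:inv}), and
$p_i\le\hat\alpha_{m:n}$ for $m=R\vee R^{(i)}$. For every $r\ge m$, the condition
$R(\hat\alpha_{r:n})\ge r$ in (\ref{eq:su}) thus holds for both vectors or for neither. It
holds at $r=m$ for one of them, so $R=R^{(i)}=m$ and $T=T^{(i)}$. This proves
\[
 \frac{1\{p_i\le T\}}{R\vee1}=\frac{1\{p_i\le T^{(i)}\}}{R^{(i)}},
\]
since both sides vanish when $p_i>T\vee T^{(i)}$.

(b) By (\ref{eq:inv}), $X\,1\{p_i\le\lambda\}=X^{(i)}\,1\{p_i\le\lambda\}$.

(c) If $p_i\in(a,b]$, then $W=W^{(i)}$ by (\ref{eq:inv}). Moreover, the bin contains one
more entry of $p$ than of $p^{(i)}$, so that $R(b)-R(a)=(b-a)\,\hat n_0^{(i)}(a,b)$. Hence
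\[
 \frac{W\,1\{p_i\in(a,b]\}}{(R(b)-R(a))\vee1}
 =\frac{W^{(i)}}{\hat n_0^{(i)}(a,b)}\cdot\frac{1\{p_i\in(a,b]\}}{b-a}.
 \tag*{$\square$}
\]

\par\bigskip\noindent
{\sc Proof of Theorem \ref{thm:main}.}
Lemma~\ref{lem:key}(a), the bound $T\le R\alpha/\hat n_0$ and the convexity of
$x\mapsto1/x$ give
\begin{equation}\label{eq:chain}
 \FDR\le\alpha\,S(1/\hat n_0)\le\alpha\sum_{j=1}^kS(\hat\beta_j/\tilde n_j).
\end{equation}
For type (i), Lemma~\ref{lem:key}(c) shows that
\[
 S(\hat\beta_j/\tilde n_j)=E\big(\hat\beta_j\,Q(\lambda_j,\gamma_j)\big)\le E(\hat\beta_j),
\]
which also proves (\ref{eq:sharp}). For type (ii), Lemma~\ref{lem:key}(b) and conditioning on
$\F_{\gamma_j}$ show that
\[
 S(\hat\beta_j/\tilde n_j)=\lambda^{-1}E\big(\hat\beta_jV(\lambda)/\tilde n_j\big)
 \le E(\hat\beta_j).
\]
The weights add up to one, so $S(1/\hat n_0)\le1$ and $\FDR\le\alpha$. By
Lemma~\ref{lem:key}(b), the inequality $S(1/\hat n_0)\le1$ is (\ref{eq:cond}).
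\hfill$\square$

\par\bigskip
This completes the proof of the main theorem. We turn to the supplementary statements.

\par\bigskip\noindent
{\sc Proof of Theorem \ref{thm:exact}.}
Put $X=\min\{\alpha/\hat n_0,\lambda/R(\lambda)\}$, which is $\F_\lambda$-measurable. We
claim that $T/R=X$ whenever $R\ge1$. Indeed, $T/R=\min\{\alpha/\hat n_0,\lambda/R\}$ and
$R\le R(T)\le R(\lambda)$. If $\alpha/\hat n_0<\lambda/R(\lambda)$, both minima equal
$\alpha/\hat n_0$. Otherwise $\hat\alpha_{R(\lambda):n}=\lambda$, and (\ref{eq:su}) gives
$R=R(\lambda)$. Since $R^{(i)}\ge1$, parts (a) and (b) of Lemma~\ref{lem:key} now yield
$\FDR=S(X)=\lambda^{-1}E(XV(\lambda))$.
\hfill$\square$

\par\bigskip\noindent
{\sc Proof of Theorem \ref{thm:bin}.}
Let $W$ be the indicator of an event in $\F_b$. Then $W/\hat n_0(a,b)$ is
$\F_\lambda$-measurable, and parts (b) and (c) of Lemma~\ref{lem:key} give
\[
 E\big(W\,V(\lambda)/\hat n_0(a,b)\big)=\lambda\,S\big(W/\hat n_0(a,b)\big)
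 =\lambda\,E\big(W\,Q(a,b)\big).
 \tag*{$\square$}
\]

\par\bigskip\noindent
{\sc Proof of Corollary \ref{cor:ext}.}
(a) The proof of Lemma~\ref{lem:key}(c) uses only that $W=W^{(i)}$ when $p_i\in(a,b]$, and
$\hat n_0$ is still $\F_\lambda$-measurable.

(b) The pointwise identities are unaffected, and (\ref{eq:int}) holds with $|B_i|$ replaced
by the $G_i$-measure of $B_i$. Put $c_i=G_i(\lambda)/\lambda$. Convexity gives
\[
 G_i(t)\le c_it\quad(t\le\lambda),\qquad
 G_i(b)-G_i(a)\ge c_i(b-a)\quad(\lambda\le a<b\le1).
\]
Redefine $S(X)=E\big(\sum_{i:H_i=0}c_iX^{(i)}\big)$. Then Lemma~\ref{lem:key}(b) holds as
stated, while (a) and (c) become
\[
 \FDR\le S\big(T/(R\vee1)\big),\qquad S\big(W/\hat n_0(a,b)\big)\le E\big(W\,Q(a,b)\big).
\]
These are the directions used in the proof of Theorem~\ref{thm:main}.
\hfill$\square$

\par\bigskip\noindent
{\sc Proof of Theorem \ref{thm:sd}.}
Suppose that $p_i\le T_{SD}$. By (\ref{eq:inv}), $p$ and $p^{(i)}$ have the same critical
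values. Passing from $p$ to $p^{(i)}$ lowers no count $R(t)$, so the conditions
$R(\hat\alpha_{s:n})\ge s$ with $s\le R_{SD}$ remain true. If $R_{SD}<n$, the condition with
$s=R_{SD}+1$ remains false, because $\hat\alpha_{s:n}\ge p_i$. Thus $R_{SD}^{(i)}=R_{SD}$ and
$T_{SD}^{(i)}=T_{SD}$. As $R_{SD}^{(i)}\ge1$, we have in all cases
\[
 \frac{1\{p_i\le T_{SD}\}}{R_{SD}\vee1}\le\frac{1\{p_i\le T_{SD}^{(i)}\}}{R_{SD}^{(i)}}.
\]
By (\ref{eq:int}), the FDR of the SD test is at most
$S\big(T_{SD}/(R_{SD}\vee1)\big)\le\alpha\,S(1/\hat n_0)$. The first assertion follows from
Lemma~\ref{lem:key}(b). The second follows because (\ref{eq:chain}) now holds for the SD
test.
\hfill$\square$

\end{document}
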